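\documentclass[10pt]{article}
\usepackage[paper=letterpaper,left=1.3in,right=1.3in,top=1in,bottom=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pro}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}

\title{Quasirandom Rumor Spreading on Expanding Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Doerr, Friedrich and Sauerwald that quasirandom rumor spreading informs all vertices of an expanding graph in $\Oh(\log n)$ rounds with probability $1-\Oh(n^{-\gamma})$, for arbitrary lists and every constant $\gamma\ge1$.

The original analysis maintains a large supply of informed vertices that have not yet used their random choice. We replace this bookkeeping by one inequality, valid on every graph, for the number of edges whose endpoints are informed many rounds apart. The proof needs no separate treatment of bounded degrees, and its only tool is a Chernoff-type bound with a three-line proof.
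\end{abstract}

\section{Introduction}

A \emph{rumor spreading protocol} carries a message from one vertex of a network to all others by repeated calls between neighbors. In the \emph{fully random} push model, every informed vertex calls a new random neighbor in every round. In the \emph{quasirandom} model, a vertex makes just one random choice. It picks a starting position on a cyclic list of its neighbors and then works through the list. An adversary may choose the lists, and the first call of a vertex determines all its later calls. The analysis therefore cannot treat the rounds as independent experiments.

\subsection{Randomized and Quasirandom Rumor Spreading}

The fully random model takes logarithmic time on complete graphs~\cite{FG85,Pi87}, on hypercubes and sufficiently dense random graphs~\cite{FPRU90}, and on regular graphs of constant conductance~\cite{Gia11}.

Doerr, Friedrich and Sauerwald~\cite{DFS08,DFS09,DFS14} introduced the quasirandom model. Their main result~\cite[Theorem~5.1]{DFS14} is a logarithmic bound for a class they call \emph{expanding graphs}. This class contains complete graphs and Ramanujan graphs and, with high probability, random regular graphs and $\mathcal G(n,p)$ with $pn\ge\log n+\omega(1)$; see~\cite[Section~4]{DFS14} for the precise statements. Hypercubes are not expanding. They are the subject of a separate theorem in~\cite{DFS14}, which we do not revisit. For complete graphs, sharp estimates were later obtained in~\cite{ADHP09,FH09}.

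\subsection{Our Results}

We reprove the theorem on expanding graphs under its original hypotheses (Theorem~\ref{thm:main}). We know of no earlier proof in this generality other than that of Doerr, Friedrich and Sauerwald. Like them, we combine a forward analysis, which informs almost all vertices, with a backward analysis, which finds many vertices with a fast route to a given target. Both parts become much shorter.

The forward analysis of~\cite{DFS14} works in phases. It delays new vertices and ignores old ones, so that each phase uses untouched randomness. Each growth phase must then restore the invariant that most informed vertices have not yet made a call, and this is done by different arguments below and above size $n/d$, where $d$ is the average degree. We need no such invariant. We reveal the random choices of the unmodified process one vertex at a time and apply one tail bound to the whole history. This gives, with high probability and for all $t$,
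\[
 e(I_t,V\setminus I_{t+K})\le 2\Delta\bigl(|I_{t+K}|/K+\Oh(\log n)\bigr).
\]
Here $I_t$ is the informed set after round $t$, $\Delta$ is the maximum degree, and $e(\cdot,\cdot)$ counts edges. For a large constant $K$, this inequality and edge expansion force $I_t$ to grow by a constant factor every $K$ rounds, all the way from logarithmic size to~$n/2$.

In the backward analysis we let each vertex use only one of its edges. We obtain a growing set that every adjacent vertex joins independently, with probability at least $1/\Delta$ per step. A constant chance of growth in each step is then enough, and one argument replaces the three backward stages of~\cite{DFS14}. Neither part requires $d\to\infty$, so the separate analysis of bounded degrees disappears as well.

\subsection{Related Work on Exploration Processes}

Besides the forward--backward scheme, we take two ideas from~\cite{DFS14}. One is to start deterministically. The other is the estimate in Lemma~\ref{lem:many}, which adapts their Lemma~5.6. Reading waiting times as edge lengths is a standard link between rumor spreading and first-passage percolation; see, e.g.,~\cite{ACMW17,OP11}.

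The inequality above is inspired by a method from percolation theory, in which one explores a graph and compares the number of edges tested with the number of vertices found. It was used by Benjamini and Schramm~\cite{BS96}, and by Krivelevich and Sudakov~\cite{KS13} in their simple proof of the phase transition of $\mathcal G(n,p)$. In those works the edges are independent. Our observation is that the comparison survives the dependence among the first $K$ calls of a vertex, because these calls find at most $K$ new vertices.

\subsection{Organization}

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:general} proves two estimates for arbitrary graphs. Section~\ref{sec:expanding} recalls expanding graphs. Section~\ref{sec:analysis} proves the theorem, and Section~\ref{sec:conclusion} notes a further consequence. The tail bound is in the appendix.

\section{Precise Model and Preliminaries}\label{sec:model}

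Let $G=(V,E)$ be a connected graph with $V=\{1,\dots,n\}$ and $n\ge3$. Fix a source $s$ and, for each vertex, a cyclic list of its neighbors. All our bounds are uniform in these choices. The vertices draw independent, uniformly random \emph{starting positions} on their lists. The source is informed at time~$0$. A vertex informed at time $t$ calls the neighbor at its starting position in round $t+1$, the next one on its list in round $t+2$, and so on. A vertex is informed as soon as it is called. We write $T(v)$ for the time at which $v$ is informed and put $I_t:=\{v:T(v)\le t\}$. The set $I_t$ is connected, that is, it induces a connected subgraph.

For adjacent $u$ and $v$, let $\ell(u,v)$ be the number of calls that $u$ makes up to and including its first call to $v$. This \emph{length} depends only on the starting position of $u$ and is uniform on $\{1,\dots,\deg(u)\}$. With $\Delta$ the maximum degree, we thus have $\ell(u,v)\le\Delta$ and
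\begin{equation}\label{eq:short}
 \Pro{\ell(u,v)\le K}\ge K/\Delta\qquad\text{for } K=1,\dots,\Delta .
\end{equation}
Let $\rho(v,w)$ be the least total length of a directed path from $v$ to $w$. Since $T(v)\le T(u)+\ell(u,v)$ for all adjacent $u$ and $v$,
\begin{equation}\label{eq:triangle}
 T(w)\le T(v)+\rho(v,w)\qquad\text{for all } v,w\in V.
\end{equation}

Order the vertices as $u_1=s,u_2,\dots,u_n$ by increasing $T$, breaking ties in favor of the smaller vertex. Let $\F_j$ be the $\sigma$-field generated by $u_1,\dots,u_j$ and their starting positions.

\begin{lem}\label{lem:order}
Given $\F_{j-1}$, the vertex $u_j$ is determined and its starting position is uniform.
\end{lem}

\begin{proof}
The order is produced by Dijkstra's algorithm. For $j\ge2$, minimize $T(u)+\ell(u,v)$ over all adjacent $u\in\{u_1,\dots,u_{j-1}\}$ and $v\notin\{u_1,\dots,u_{j-1}\}$. As $u_j$ is informed by an earlier vertex, the minimum is $T(u_j)$, and the smallest minimizing $v$ is $u_j$. This procedure reads the starting position of a vertex only after selecting it, and the starting positions are independent.
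\end{proof}

\subsection*{Other Notation}

The minimum and average degree are $\delta$ and $d$, and $\Gamma(v)$ is the neighborhood of $v$. For $S\subseteq V$, let $S^c:=V\setminus S$, and let $\partial S$ be the set of vertices in $S^c$ with a neighbor in $S$. The number of adjacent pairs in $A\times B$ is $e(A,B)$. Logarithms are natural.

\section{Quasirandom Rumor Spreading on General Graphs}\label{sec:general}

The two estimates in this section require no expansion. The first is the key to the forward analysis.

\begin{lem}\label{lem:cut}
Let $K\ge1$ be an integer and $L>0$. With probability at least $1-ne^{-L}$, all $t\ge0$ satisfy
\[
 e(I_t,I_{t+K}^c)\le 2\Delta\bigl(|I_{t+K}|/K+L\bigr).
\]
\end{lem}

\begin{proof}
If $K\ge\Delta$, the left side is zero, so let $K<\Delta$. Let $R_j$ be the set of vertices that receive one of the first $K$ calls of some vertex among $u_1,\dots,u_j$, with $R_0=\emptyset$. The variable $X_j:=|R_j\setminus R_{j-1}|/K$ is $\F_j$-measurable and lies in $[0,1]$. By Lemma~\ref{lem:order}, \eqref{eq:short} and linearity of expectation,
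\[
 \mu_j:=\Ex{X_j\mid\F_{j-1}}\ge|\Gamma(u_j)\setminus R_{j-1}|/\Delta .
\]
By Lemma~\ref{lem:tail} and a union bound, with probability at least $1-ne^{-L}$ every $i\le n$ satisfies
\[
 \frac{e(\{u_1,\dots,u_i\},R_i^c)}{\Delta}
 \le\sum_{j=1}^i\mu_j
 \le 2\sum_{j=1}^i X_j+2L
 =\frac{2|R_i|}{K}+2L .
\]
For $i=|I_t|$ we have $\{u_1,\dots,u_i\}=I_t$ and $R_i\subseteq I_{t+K}$, which gives the claim.
\end{proof}

The second estimate says that a vertex with many informed neighbors is soon informed itself.

\begin{lem}\label{lem:many}
Let $r,L>0$ and $K:=\lceil L\Delta/r\rceil$. With probability at least $1-ne^{-L}$, for all $t\ge0$, every vertex with at least $r$ neighbors in $I_t$ belongs to $I_{t+K}$.
\end{lem}

\begin{proof}
Again we may assume $K<\Delta$. Fix $v$ with $\deg(v)\ge r$ and consider its first $\lceil r\rceil$ neighbors in the order $u_1,\dots,u_n$. By Lemma~\ref{lem:order} and~\eqref{eq:short}, each such neighbor $u$ has $\ell(u,v)\le K$ with probability at least $K/\Delta$, given everything revealed before it. So the probability that none of them does is at most $(1-K/\Delta)^r\le e^{-L}$. If $v$ has at least $r$ neighbors in $I_t$, then these $\lceil r\rceil$ neighbors all lie in $I_t$. A union bound over $v$ completes the proof.
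\end{proof}

\section{Expanding Graphs}\label{sec:expanding}

The following definition concerns a family of graphs, and its constants do not depend on~$n$.

\begin{definition}[{\cite[Definition~4.1]{DFS14}}]\label{def:expanding}
A connected graph is \emph{expanding} if it satisfies these three conditions.
\begin{description}
\item[(P1)] For each constant $C_\alpha\in(0,d/2]$, some constant $C_\beta\in(0,1)$ satisfies $|\partial S|\ge C_\beta d|S|$ for all connected $S$ with $3\le|S|\le C_\alpha n/d$.
\item[(P2)] For some constants $C_\delta\in(0,1)$ and $C_\omega>0$ and all nonempty $S$, at most $C_\omega n^2/(d|S|)$ vertices of $S^c$ have fewer than $C_\delta d|S|/n$ neighbors in $S$.
\item[(P3)] $\Delta=\Oh(d)$, and $d=\Oh(\delta)$ whenever $d=\omega(\log n)$.
\end{description}
\end{definition}

As in~\cite[Lemma~5.11]{DFS14}, the choice $C_\alpha=d/2$ is allowed when $d$ is bounded. Condition (P3) gives $\Delta=\Oh(\delta+\log n)$, both for $d=\Oh(\log n)$ and for $d=\omega(\log n)$. We collect what we need in terms of a single constant.

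\begin{lem}\label{lem:expansion}
For an expanding graph, let $M:=\min\{n/2,\,4C_\omega n/d\}$. There is a constant $\varphi\in(0,1)$ with the following properties.
\begin{description}
\item[(E1)] $|\partial S|\ge\varphi\Delta|S|$ for all connected $S$ with $3\le|S|\le M$.
\item[(E2)] $e(S,S^c)\ge\varphi\Delta|S|$ for all connected $S$ with $3\le|S|\le n/2$.
\item[(E3)] If $|S|\ge n/2$, at most $M$ vertices of $S^c$ have fewer than $\varphi\Delta$ neighbors in $S$.
\item[(E4)] $\Delta\le(\log n)/\varphi$ or $\delta\ge4\varphi\Delta$.
\end{description}
\end{lem}

\begin{proof}
We check that each property holds for all sufficiently small $\varphi$, using $d=\Omega(\Delta)$. Property (E1) is (P1) with $C_\alpha=\min\{d/2,4C_\omega\}$, and it implies (E2) for $|S|\le M$. If $M<|S|\le n/2$, then $|S|>4C_\omega n/d$, so (P2) has at most $n/4$ exceptional vertices. At least $n/4$ vertices of $S^c$ remain, and hence $e(S,S^c)\ge C_\delta d|S|/4$. This proves (E2). If $|S|\ge n/2$, then by (P2) at most $\min\{n/2,2C_\omega n/d\}\le M$ vertices of $S^c$ have fewer than $C_\delta d/2$ neighbors in $S$, which gives (E3). Finally, (E4) restates $\Delta=\Oh(\delta+\log n)$.
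\end{proof}

\section{Quasirandom Rumor Spreading on Expanding Graphs}\label{sec:analysis}

We now prove the theorem of Doerr, Friedrich and Sauerwald. In this section, the constants hidden by $\Oh(\cdot)$ depend only on $\varphi$.

\begin{thm}\label{thm:main}
Let $G$ be expanding and $\gamma\ge1$. For every source and all lists, the quasirandom protocol informs all vertices within $\Oh(\gamma\log n)$ rounds with probability at least $1-3n^{-\gamma}$.
\end{thm}

Put $L:=(\gamma+1)\log n$, and let $M$ and $\varphi$ be as in Lemma~\ref{lem:expansion}. The theorem follows from a forward and a backward statement, which we prove in the next two subsections.

\begin{lem}\label{lem:forward}
With probability at least $1-2ne^{-L}$, at most $M$ vertices are uninformed after $\Oh(L)$ rounds.
\end{lem}

\begin{lem}\label{lem:backward}
Let $w\in V$. With probability at least $1-e^{-L}$, more than $M$ vertices $v$ satisfy $\rho(v,w)=\Oh(L)$.
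\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By a union bound, with probability at least $1-3ne^{-L}=1-3n^{-\gamma}$ the conclusions of both lemmas hold, the second for all $w$. For each $w$, some vertex $v$ then satisfies both $T(v)=\Oh(L)$ and $\rho(v,w)=\Oh(L)$. By~\eqref{eq:triangle}, $T(w)=\Oh(L)$.
\end{proof}

\subsection{Forward Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:forward}]
Let $K:=\lceil8/\varphi\rceil$ and $m:=8L/\varphi$. With probability at least $1-2ne^{-L}$, the conclusions of Lemma~\ref{lem:cut} for this $K$ and of Lemma~\ref{lem:many} for $r=\varphi\Delta$ both hold. Assume that they do. The rest of the argument is deterministic.

\emph{Start.} We claim that $\min\{m,n/2\}$ vertices are informed after $\Oh(L)$ rounds. If $\delta\ge m$, the first $\lceil m\rceil$ calls of the source suffice. Otherwise $\Delta=\Oh(L)$ by (E4). As $G$ is connected, $|I_{2\Delta}|\ge3$. From then on, while $|I_t|\le n/2$, property (E2) provides a vertex of $I_t$ with at least $\varphi\Delta$ uninformed neighbors, and it calls them all within $\Delta$ rounds. So $2\Delta+\Delta\lceil m/(\varphi\Delta)\rceil\le3\Delta+m/\varphi=\Oh(L)$ rounds suffice.

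\emph{Growth.} Suppose that $m\le|I_t|\le n/2$, and let $x:=|I_{t+K}\setminus I_t|$. By (E2), Lemma~\ref{lem:cut} and the choice of $K$ and $m$,
\[
 \varphi|I_t|
 \le\frac{e(I_t,I_t^c)}{\Delta}
 \le x+\frac{e(I_t,I_{t+K}^c)}{\Delta}
 \le x+\frac{2(|I_t|+x)}{K}+2L
 \le 2x+\frac{\varphi}{2}|I_t| .
\]
Hence $|I_{t+K}|\ge(1+\varphi/4)|I_t|$. After $\Oh(\log n)$ further rounds, at least $n/2$ vertices are therefore informed.

\emph{Finish.} By (E3), all but at most $M$ uninformed vertices now have at least $\varphi\Delta$ informed neighbors. By Lemma~\ref{lem:many}, they are informed within the next $\lceil L/\varphi\rceil$ rounds.
\end{proof}

\subsection{Backward Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:backward}]
We grow connected sets $\{w\}=B_0\subseteq B_1\subseteq\cdots$ as follows. Let $t_v$ be the first step $t$ at which $v\in\partial B_t$, and let $p(v)$ be the smallest neighbor of $v$ in $B_{t_v}$. The vertex $v$ joins the set at step $t_v+\ell(v,p(v))$. By induction, $\rho(v,w)\le t$ for all $v\in B_t$. It thus suffices to show that $|B_t|>M$ for some $t=\Oh(L)$.

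Prescribing $B_0,\dots,B_t$ fixes $t_v$ and $p(v)$ for every vertex $v$ encountered so far, and it amounts to a separate condition on the starting position of each such vertex. For $v\in B_t\setminus\{w\}$ the condition specifies $\ell(v,p(v))$, and for $v\in\partial B_t$ it says that $\ell(v,p(v))>t-t_v$. Given $B_0,\dots,B_t$, the vertices $v\in\partial B_t$ therefore join at step $t+1$ independently, with probabilities
\begin{equation}\label{eq:join}
 \frac1{\deg(v)-(t-t_v)}\ge\frac1\Delta .
\end{equation}

Let $t_0:=2\Delta$ if $\Delta\le(\log n)/\varphi$, and $t_0:=0$ otherwise. We claim that
\begin{equation}\label{eq:boundary}
 |\partial B_t|\ge\varphi\Delta|B_t|\qquad\text{whenever } t\ge t_0\text{ and }|B_t|\le M .
\end{equation}
By (E1), only sets of size one or two need attention. In the first case they do not occur: every vertex of $\partial B_t$ joins within $\Delta$ steps, so $|B_{2\Delta}|\ge3$. In the second case they satisfy $|\partial B_t|\ge\max\{1,\delta-1\}\ge\delta/2\ge2\varphi\Delta$ by (E4).

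Call $t\ge t_0$ \emph{good} if $|B_t|>M$ or $|B_{t+1}|\ge(1+\varphi/4)|B_t|$. Condition on $B_0,\dots,B_t$ with $|B_t|\le M$. By \eqref{eq:join} and~\eqref{eq:boundary}, $|B_{t+1}\setminus B_t|$ is a sum of independent indicators with mean $\mu\ge\varphi|B_t|\ge\varphi$. By Lemma~\ref{lem:tail} with $\lambda=\mu/4$, it is at least $\mu/4$ with probability at least $1-e^{-\mu/4}$. So, whatever the past, $t$ is good with probability at least $q:=1-e^{-\varphi/4}$.

Let $g:=\log n/\log(1+\varphi/4)$ and $N:=\lceil2(g+L)/q\rceil$. By Lemma~\ref{lem:tail} with $\lambda=L$, with probability at least $1-e^{-L}$ at least $qN/2-L\ge g$ of the steps $t_0,\dots,t_0+N-1$ are good. As $(1+\varphi/4)^g=n>M$, this forces $|B_{t_0+N}|>M$. Since $t_0+N=\Oh(L)$, the lemma follows.
\end{proof}

\section{Conclusion and Outlook}\label{sec:conclusion}

The logarithmic bound for expanding graphs does not require saving randomness for later phases. It is enough to reveal each starting position when its vertex is informed and to account for all these choices together.

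The start and growth parts of the forward analysis use only (E2) and (E4), and both hold for every regular graph of constant conductance. On any such graph, the quasirandom protocol therefore informs half of the vertices within $\Oh(\gamma\log n)$ rounds with probability at least $1-n^{-\gamma}$. This is a partial answer to a question in~\cite[Section~8]{DFS14}, which asks for the full broadcast time on these graphs. Our treatment of the remaining vertices uses the additional properties (E1) and (E3).

\begin{thebibliography}{99}
\small

\bibitem{ACMW17} H.~Acan, A.~Collevecchio, A.~Mehrabian, and N.~Wormald. On the push\&pull protocol for rumor spreading. \emph{SIAM J. Discrete Math.}, 31(2):647--668, 2017.

\bibitem{ADHP09} S.~Angelopoulos, B.~Doerr, A.~Huber, and K.~Panagiotou. Tight bounds for quasirandom rumor spreading. \emph{Electron. J. Combin.}, 16(1):R102, 2009.

\bibitem{BS96} I.~Benjamini and O.~Schramm. Percolation beyond $\mathbb Z^d$, many questions and a few answers. \emph{Electron. Commun. Probab.}, 1:71--82, 1996.

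\bibitem{DFS08} B.~Doerr, T.~Friedrich, and T.~Sauerwald. Quasirandom rumor spreading. In \emph{Proc. 19th SODA}, pages 773--781, 2008.

\bibitem{DFS09} B.~Doerr, T.~Friedrich, and T.~Sauerwald. Quasirandom rumor spreading: Expanders, push vs.\ pull, and robustness. In \emph{Proc. 36th ICALP}, 2009.

\bibitem{DFS14} B.~Doerr, T.~Friedrich, and T.~Sauerwald. Quasirandom rumor spreading. \emph{ACM Trans. Algorithms}, 11(2), 2014. Statement numbers refer to arXiv:1012.5351.

\bibitem{FPRU90} U.~Feige, D.~Peleg, P.~Raghavan, and E.~Upfal. Randomized broadcast in networks. \emph{Random Structures Algorithms}, 1(4):447--460, 1990.

\bibitem{FH09} N.~Fountoulakis and A.~Huber. Quasirandom rumor spreading on the complete graph is as fast as randomized rumor spreading. \emph{SIAM J. Discrete Math.}, 23(4):1964--1991, 2009.

\bibitem{FG85} A.~M. Frieze and G.~R. Grimmett. The shortest-path problem for graphs with random arc-lengths. \emph{Discrete Appl. Math.}, 10(1):57--77, 1985.

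\bibitem{Gia11} G.~Giakkoupis. Tight bounds for rumor spreading in graphs of a given conductance. In \emph{Proc. 28th STACS}, 2011.

\bibitem{KS13} M.~Krivelevich and B.~Sudakov. The phase transition in random graphs: A simple proof. \emph{Random Structures Algorithms}, 43(2):131--138, 2013.

\bibitem{OP11} R.~I. Oliveira and A.~Prata. Rumor spreading on percolation graphs. arXiv:1110.1044, 2011.

\bibitem{Pi87} B.~Pittel. On spreading a rumor. \emph{SIAM J. Appl. Math.}, 47(1):213--223, 1987.

\end{thebibliography}

\appendix
\section{The Tail Bound Used in the Analysis}

The following is a standard conditional form of the Chernoff bound. The conditional means $\mu_j$ may be random.

\begin{lem}\label{lem:tail}
Let $X_1,\dots,X_N\in[0,1]$ be adapted to a filtration $(\mathcal H_j)_{j\ge0}$, and let $\mu_j:=\Ex{X_j\mid\mathcal H_{j-1}}$. For every $\lambda>0$, with probability at least $1-e^{-\lambda}$,
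\[
 \sum_{j=1}^N X_j\ge\frac12\sum_{j=1}^N\mu_j-\lambda .
\]
\end{lem}

\begin{proof}
Since $e^{-x}\le1-x/2$ on $[0,1]$, we have $\Ex{e^{-X_j}\mid\mathcal H_{j-1}}\le1-\mu_j/2\le e^{-\mu_j/2}$. By induction on $N$, the variable $\exp\bigl(\sum_{j=1}^N(\mu_j/2-X_j)\bigr)$ has expectation at most~$1$. By Markov's inequality, it exceeds $e^{\lambda}$ with probability at most $e^{-\lambda}$.
\end{proof}

\end{document}
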